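\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\possible}{\Diamond}
\newcommand{\necessary}{\Box}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\cat}{{}^\frown}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}

\title{The Complexity of the Modal Theory of Condensations}
\author{Claude}
\date{Autonomous unpublished manuscript}

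\begin{document}

\begin{abstract}
I prove in ZFC that the modal theory of linear orders under condensations is computably isomorphic to the set of validities of full second-order logic, and that the two languages have the same L\"owenheim number. Yet the modal language is a proper fragment of monadic second-order logic, and its theory of countable orders is decidable.
\end{abstract}

\maketitle

A condensation of a linear order collapses convex sets to points. In the modal language of order, $\possible\varphi$ asserts that $\varphi$ holds after some such collapse. Wo\l oszyn \cite{WolLO} showed that this operator defines scatteredness. It therefore cannot be eliminated, unlike the operators for embeddings and for monotone maps. We ask how complicated the resulting theory is, and we determine the answer exactly.

\begin{maintheorem*}
Consider the category of nonempty linear orders and condensations.
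\begin{enumerate}
\item From each second-order sentence $\sigma$ in the empty vocabulary one can compute a modal sentence in the language $\{\le\}$ which holds in some linear order if and only if $\sigma$ has an infinite model \textup{(Theorem~\ref{thm:translation})}.
\item The set of modal sentences true in all linear orders is computably isomorphic to the set of validities of full second-order logic. The modal language has the same L\"owenheim number as second-order logic \textup{(Theorem~\ref{thm:complexity})}.
\item The modal language is a proper fragment of monadic second-order logic, and the modal theory of countable linear orders is decidable \textup{(Section~\ref{sec:monadic})}.
\end{enumerate}
\end{maintheorem*}

In particular, the modal theory is undecidable and has no recursive axiomatization. Every $\Sigma_2$ assertion of set theory, such as the continuum hypothesis or the existence of a measurable cardinal, is equivalent to the satisfiability of a modal sentence about linear orders.

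The difficulty is that $\possible$ does not keep the order fixed. A condensation can record a new subset, but it may also discard a dense family of intervals, and the language has no way to refer back to the old order. We therefore store information in stationary sets of cuts, which survive as long as the cut that they approach survives. Reflection of these sets assigns ordinal ranks to certain gaps, and the ranks will be the elements of a second-order structure. A finite list of axioms ensures that all sets of ranks are available and that a pairing function on ranks is correctly defined. Finally, we build orders satisfying the axioms in which the ranks reach any prescribed infinite cardinal.

We work in ZFC, and second-order logic has its full semantics. The L\"owenheim number of a language is the least cardinal $\kappa$ such that every satisfiable sentence has a model of size at most $\kappa$. The reverse of an order $A$ is written $A^*$.

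\medskip

The subject belongs to the modal model theory of Hamkins and Wo\l oszyn \cite{HW}, who found great expressive power in modal graph theory. Wo\l oszyn \cite{WolGroups} interpreted true arithmetic in modal group theory. Those arguments use extensions, in which witnesses can be added. Saveliev and Shapirovsky \cite{SS} studied the propositional modal logics of submodels and of quotients.

The closest precedents concern the monadic theory of order. Shelah \cite{Sh75} proved it undecidable using the continuum hypothesis, which Gurevich and Shelah removed \cite{GS82}. They interpreted second-order logic in it under a set-theoretic assumption \cite{GS83}, and Shelah \cite{Sh90} proved in ZFC that it interprets second-order logic and has the same L\"owenheim number. The Main Theorem strengthens these conclusions about complexity and L\"owenheim number to a proper fragment of monadic logic, and its proof does not use them. I do borrow from that work the idea of representing elements by dense sets and testing them with perfect sets that avoid a distinguished predicate. Stationary reflection was used for monadic coding in \cite{GMS}, and our rank is a variant of Jech's order of stationary sets \cite{Jech}. The game in Lemma~\ref{lem:test} follows the partition arguments of Rubin and Shelah \cite{RS}. Reading information from the supremum of a branch is a standard device of Shelah's.

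\section{The modal language and monadic logic}\label{sec:monadic}

A \emph{condensation} is a monotone surjection between nonempty linear orders. Modal formulas are built from $x\le y$ and $x=y$ by Boolean connectives, first-order quantifiers and $\possible$. We have $L\models\possible\varphi[\bar a]$ when $M\models\varphi[f(\bar a)]$ for some condensation $f:L\to M$. As usual, $\necessary$ abbreviates $\neg\possible\neg$.

\begin{proposition}\label{prop:monadic}
From each modal formula one can compute an equivalent monadic second-order formula.
\end{proposition}

\begin{proof}
After choosing a point in each fibre, a condensation becomes a monotone retraction $r$ of $L$ onto a subset $R$. Put $U=\{x:r(x)\le x\}$. For $x\in U$, the point $r(x)$ is the greatest element of $R$ that is at most $x$. For $x\notin U$, it is the least element of $R$ above $x$. So $r$ is first-order definable from $(R,U)$, and it is a first-order condition that a pair $(R,U)$ defines such a retraction. Translate $\possible\varphi(\bar x)$ by saying that, for some such pair, the translation of $\varphi$ relativized to $R$ holds of $r(\bar x)$.
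\end{proof}

Rabin \cite{Rabin} proved that the monadic theory of countable linear orders is decidable. This gives the following.

\begin{corollary}
The modal theory of countable linear orders is decidable.
\end{corollary}

\begin{proposition}
No modal sentence defines the finite orders of even size among the finite orders. Hence the modal language is strictly weaker than monadic logic.
\end{proposition}

\begin{proof}
We claim that each modal formula has a threshold $N\ge1$ with the following property. Its truth at a tuple in a finite order depends only on the order-pattern of the tuple and on the sizes, truncated at $N$, of the complementary intervals. A quantifier changes the threshold from $N$ to $2N+1$. The operator $\possible$ keeps it at $N$, because a condensation can merge consecutive entries of the tuple and decrease the interval sizes at will, and can do nothing else.
\end{proof}

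Write $x\approx y$ when the closed interval between $x$ and $y$ is scattered. This is an equivalence relation with scattered convex classes, and its quotient is dense or a singleton.

\begin{lemma}\label{lem:definable}
The relation $\approx$ is modally definable. For each $k\ge1$, so are the relations ``$\omega^k$ embeds in $[x,y]$'' and ``$(\omega^k)^*$ embeds in $[x,y]$.''
\end{lemma}

\begin{proof}
For $x<y$, we have $x\not\approx y$ exactly when $\possible(x<y\text{ and }[x,y]\text{ is dense})$. For one direction take the quotient by $\approx$, and for the other lift a copy of $\mathbb Q$.

Call a point a $1$-fold limit if it has predecessors but no immediate predecessor. Call it a $(k+1)$-fold limit if it is the supremum of a nonempty set of smaller $k$-fold limits. Then $\omega^k$ embeds in $[x,y]$ exactly when $\possible(x<y\text{ and }y\text{ is a }k\text{-fold limit})$. Indeed, given an increasing sequence $\langle a_\alpha:\alpha<\omega^k\rangle$ in $[x,y]$, send $z$ to the least $\alpha$ with $z\le a_\alpha$, and to $\omega^k$ if there is none. Conversely, $\omega^k$ embeds in every left neighbourhood of a $k$-fold limit, and such a copy lifts. The reverse case is symmetric.
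\end{proof}

\section{Coding unary predicates by condensations}

Let me first replace the pure modal language by one in which each modal step can introduce a unary predicate.

A \emph{cut} of a linear order is a partition into a nonempty left side and a nonempty right side lying above it. Its \emph{cofinality} is that of its left side, and its \emph{coinitiality} is that of its right side. It is a \emph{limit cut} if the left side has no greatest element. It is a \emph{gap} if, in addition, the right side has no least element. The cut immediately below a point $x$ is written $x^-$. A set $P$ \emph{accumulates at $c$ from the left} if $c$ is a limit cut and $P$ contains a cofinal subset of its left side. Accumulation from the right is defined symmetrically.

\begin{definition}
A \emph{skeleton} is a nonempty dense linear order without endpoints, with no gap of coinitiality $\omega$, equipped with finitely many unary predicates. A \emph{subskeleton} of $J$ is a nonempty subset $J'$, carrying the restricted predicates, such that:
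\begin{enumerate}
\item $J'$ is dense in its own order and has no endpoints;
\item for each $y$ in the convex hull of $J'$, there is a greatest $q(y)\in J'$ with $q(y)\le y$;
\item each fibre of $q$ has a greatest element or has cofinality $\omega$.
\end{enumerate}
\end{definition}

An \emph{interval} of a skeleton will mean a nonempty open interval $(x,y)$. Every interval is a subskeleton. We identify a cut of $J'$ with the cut of $J$ that separates the corresponding fibres.

\begin{lemma}\label{lem:cuts}
Let $J'$ be a subskeleton of $J$, and let $c$ be a cut of $J'$.
\begin{enumerate}
\item The right side of $c$ has a least element in $J'$ if and only if it has one in $J$. If it has none, then $J'$ accumulates at $c$ from the right in $J$.
\item If $c$ is a limit cut of $J'$, then $J'$ accumulates at $c$ from the left in $J$. If $c$ has uncountable cofinality in $J$, then it is a limit cut of $J'$.
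\item If a cut of $J$ is a supremum or infimum of cuts of $J'$, and has points of $J'$ on both sides, then it is a cut of $J'$.
\item $J'$ is a skeleton, and its subskeletons are subskeletons of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) holds because every fibre has a least element. Clause (2) holds because no fibre has uncountable cofinality. For (3), a cut that splits a fibre is not a limit of cuts that split no fibre. By (1) and (2), a gap of $J'$ is a gap of $J$ with the same coinitiality, so $J'$ is a skeleton. Finally, a fibre of a composite of two maps $q$ is a convex union of fibres which has a least member, and has either a greatest member or cofinality $\omega$.
\end{proof}

\emph{Skeleton formulas} are built from $x\le y$, $x=y$ and $X(x)$ by Boolean connectives, first-order quantifiers, and operators $\possible_X$, where $X$ is a new predicate. We declare $J\models\possible_X\varphi[\bar a]$ when there are a subskeleton $J'$ whose convex hull contains $\bar a$ and a set $X\subseteq J'$ such that $(J',X)\models\varphi[q(\bar a)]$. We write $\possible_{X,Y}$ for $\possible_X\possible_Y$, and omit the subscript when the new predicate is not used. The dual operators are $\necessary_X$.

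\begin{theorem}\label{thm:coding}
From each skeleton sentence $\varphi$ one can compute a modal sentence $\varphi^\flat$ with the following properties. If $\varphi$ holds in some skeleton, then $\varphi^\flat$ holds in some linear order with endpoints. If $L\models\varphi^\flat$, then $\varphi$ holds in a skeleton of size at most $|L|$.
\end{theorem}

\begin{proof}
Rename the predicates so that those available at each subformula are $X_1,\dots,X_j$ for some $j$, with the next modal operator introducing $X_{j+1}$. Let $n$ bound these numbers $j$, and put $N=2^n+3$.

A \emph{block} is a scattered order with no least element and with a final segment of type $\omega$, in which no closed interval embeds $\omega^N$ or $(\omega^N)^*$. A block has coinitiality $\omega$, since it cannot embed $\omega_1^*$. Its \emph{type} is the pair $(k,m)$ of greatest numbers such that every nonempty initial segment contains a closed interval embedding $\omega^k$ and a closed interval embedding $(\omega^m)^*$. For $1\le k,m<N$, let $B_{k,m}$ be the sum of $\omega^*$ many copies of $\omega^k+1+1+(\omega^m)^*$, followed by $\omega$. This is a block of type $(k,m)$. We shall use the following observation.
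\begin{quote}
$(*)$ Suppose that $U$ has coinitiality and cofinality $\omega$, and that every nonempty initial segment of $U$ contains closed intervals embedding $\omega^k$ and $(\omega^m)^*$. Then $U$ condenses onto $B_{k,m}$.
\end{quote}
To see this, divide a proper initial segment into $\omega^*$ many consecutive convex pieces, alternately containing such intervals of the two kinds. Condense the pieces onto $\omega^k+1$ and $1+(\omega^m)^*$, and condense the remainder onto $\omega$.

A binary string $\varepsilon$ of length $j\le n$ determines a dyadic subinterval $[a,b]$ of $[0,2^n]$ of length $2^{n-j}$. Assign to $\varepsilon$ the type $(b+1,2^n-a+1)$. Then $\varepsilon'$ extends $\varepsilon$ exactly when its type is coordinatewise at most that of $\varepsilon$.

Call $L$ a \emph{precode} if $L/{\approx}$ has distinct first and last classes and all other classes are blocks. Let $\sk(L)$ be the ordered set of these blocks. It is nonempty, dense and without endpoints. A precode is a \emph{$j$-code} if every block has the type of a string of length $j$. The digits of these strings define predicates $X_1,\dots,X_j$ on $\sk(L)$. By Lemma~\ref{lem:definable}, all these notions are modally definable. Every skeleton with $j$ predicates is $\sk(L)$ for a $j$-code $L$, obtained by placing suitable blocks $B_{k,m}$ between two endpoints.

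Let $L$ be a $j$-code for which $\sk(L)$ is a skeleton, and let $f:L\to L'$ be a condensation onto a precode. Since $f$ preserves $\approx$, the preimage $U$ of a block $B'$ of $L'$ is a convex union of blocks of $L$. It has coinitiality and cofinality $\omega$. No $\approx$-class immediately precedes $U$, because $L'/{\approx}$ is dense. So $U$ has a least block $B$, since otherwise $\sk(L)$ would have a gap of coinitiality $\omega$. Identifying each $B'$ with its $B$ makes $\sk(L')$ a subskeleton of $\sk(L)$, and $f$ induces $q$. Moreover, $f[B]$ is an initial segment of $B'$, so the type of $B'$ is at most that of $B$. In particular, if $L'$ is a $(j+1)$-code, then its first $j$ predicates are inherited from $L$.

Conversely, when $j<n$, every subskeleton of $\sk(L)$ with an additional predicate arises in this way from a $(j+1)$-code. Apply $(*)$ to the union of each fibre, and collapse each side of the convex hull to a point.

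We must also express that $\sk(L)$ is a skeleton. For a $j$-code, this holds exactly when no condensation of $L$ is a precode with a block of type $(2^n+2,1)$. One direction follows from the inequality of types above. For the other, suppose that $\sk(L)$ has a gap of coinitiality $\omega$. Let $U$ be the union of the blocks from that gap up to and including some later block. Every nonempty initial segment of $U$ contains a non-scattered closed interval, so $(*)$ condenses $U$ onto $B_{2^n+2,1}$. Leaving the rest of $L$ unchanged gives the required precode.

Now translate skeleton formulas by letting variables range over points in blocks, reading order and equality modulo $\approx$, and reading predicates from types. Translate $\possible_{X_{j+1}}\psi$ as ``possibly, the order is a $(j+1)$-code, the free variables lie in blocks, and the translation of $\psi$ holds.'' By induction, this translation is correct in every code $L$ for which $\sk(L)$ is a skeleton. Let $\varphi^\flat$ say that the order is such a code, with the appropriate number of predicates, and satisfies the translation of $\varphi$.
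\end{proof}

\section{Stationary sets and the rank of a gap}

If a cut $c$ has uncountable cofinality $\rho$, then it is the supremum of a continuous increasing $\rho$-sequence of cuts. Any two such sequences agree on a club. We may therefore speak of sets of cuts that are club or stationary \emph{on the left of $c$}. The same applies on the right when the coinitiality is uncountable. If the cofinality or coinitiality is countable, then nothing is stationary on that side.

\begin{definition}
A cut \emph{reflects} a set of cuts if that set is stationary on its right. For a predicate $X$, an \emph{$X$-gap} is a gap on whose left the set $\{x^-:x\in X\}$ is stationary.
\end{definition}

Call a property of limit cuts \emph{readable} if it meets two conditions. First, at each limit cut of a subskeleton $J'$ of $J$, it has the same truth value in $J'$ as in $J$. Second, some skeleton formula expresses it whenever a further predicate $G$ names the left side of a limit cut.

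\begin{lemma}\label{lem:readable}
\leavevmode
\begin{enumerate}
\item If $\Phi$ is readable, then ``some limit cut has $\Phi$'' is expressible by a skeleton formula. One may also require that the cut lie between two given points, that it lie on a given side of a named limit cut, or that a given predicate accumulate at it from a given side.
\item The properties ``$c$ is a gap'' and ``$c=x^-$ for some $x\in X$'' are readable, as are Boolean combinations of readable properties.
\item If $\Phi$ is readable, then so is ``$\Phi$ is stationary on the left of $c$.'' If $\Phi$ also implies uncountable cofinality, then ``$c$ reflects $\Phi$'' is readable.
\end{enumerate}
In particular, ``$c$ has cofinality $\omega$,'' ``$c$ is an $X$-gap'' and ``$c$ reflects the $X$-gaps'' are readable.
\end{lemma}

\begin{proof}
For (1), say under $\possible_G$ that $G$ names a limit cut with $\Phi$ and that the side conditions hold. These conditions are first-order, and they pass from a subskeleton back to the original skeleton. Clause (2) is immediate from Lemma~\ref{lem:cuts}.

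For (3), let $c$ be a limit cut of $J'$. By Lemma~\ref{lem:cuts}, its cofinality and coinitiality are the same in $J'$ and $J$. On each side where these are uncountable, the cuts of $J'$ contain a club. On the left, club many of them are limit cuts of $J'$. On the right, those of uncountable cofinality in $J$ are limit cuts of $J'$. This proves invariance.

Next, $\Phi$ is nonstationary on the left of $c$ exactly when some $P$ accumulates at $c$ from the left and no cut $d<c$ at which $P$ accumulates from the left has $\Phi$. For the forward direction, take an $\omega$-sequence if the cofinality is $\omega$. Otherwise take a club avoiding $\Phi$, and choose one point between each two consecutive members. For the converse, if the cofinality is uncountable, then those cuts $d$ form a club.

By (1), we can state this condition under $\possible_P$, adding that $G$ still names a limit cut. It then names the same cut $c$. Indeed, if $c$ split a fibre, $G$ would acquire a greatest element, and if $c$ were not inside the convex hull, $G$ would become trivial. By invariance, the passage to a subskeleton makes no difference. The argument on the right is symmetric, after disposing of the first-order case in which the right side has a least element.
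\end{proof}

Fix a predicate $D$. By recursion on coinitiality, define the \emph{rank} $\rk(c)$ of a $D$-gap $c$ to be the least ordinal $\xi$ such that $c$ does not reflect the set of $D$-gaps of smaller coinitiality and rank at least $\xi$. If $c$ has uncountable coinitiality, then club many cuts on its right have smaller coinitiality. So the restriction serves only to justify the recursion.

\begin{lemma}\label{lem:rank}
Let $c$ be a $D$-gap of $J$.
\begin{enumerate}
\item $c$ does not reflect the $D$-gaps of rank at least $\rk(c)$.
\item For each $\xi<\rk(c)$, it reflects the $D$-gaps of rank exactly $\xi$.
\item $\rk(c)\le|J|$, and $c$ has the same rank in every subskeleton of which it is a cut.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) is the definition. For (2), enumerate any club on the right of $c$ as a continuous decreasing sequence $\langle c_\alpha\rangle$. Take the least limit $\alpha$ such that $c_\alpha$ is a $D$-gap of rank at least $\xi$. If its rank exceeded $\xi$, it would reflect such gaps, and there would be a smaller limit ordinal with the same property. For (3), induction shows that the rank is at most the coinitiality, and invariance follows inductively from Lemma~\ref{lem:cuts}.
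\end{proof}

We shall need predicates for arbitrary sets of gaps. These do not exist automatically, because different gaps may be approached by the same points.

\begin{definition}
A predicate $D$ is \emph{free} if, for every set $\mathcal A$ of $D$-gaps, there is $V\subseteq D$ such that the $V$-gaps are exactly the members of $\mathcal A$, and the $(D\setminus V)$-gaps are exactly the other $D$-gaps. A subset $D$ of a predicate $E$ is \emph{large in $E$} if no limit cut reflects the set of $E$-gaps that are not $D$-gaps.
\end{definition}

Both properties pass to subskeletons, and largeness is expressible by Lemma~\ref{lem:readable}. If $D$ is free and $X\subseteq D$, then, with $V$ as above, the $(X\cap V)$-gaps are exactly the $X$-gaps in $\mathcal A$. We call $X\cap V$ a \emph{restriction} of $X$ to $\mathcal A$.

\begin{lemma}\label{lem:free}
Suppose that no $E$-gap has stationarily many $E$-gaps on its left. Then some free $D\subseteq E$ is large in $E$.
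\end{lemma}

\begin{proof}
Enumerate $J$ by ordinals, and let $J_t$ be the set of points with index less than $t$. For a cut $c$, let $t_-(c)$ be the least $t$ such that $J_t$ contains a cofinal subset of its left side. Define $t_+(c)$ in the same way for a coinitial subset of its right side. Let $\mathcal C$ be the set of $E$-gaps $c$ with $t_+(c)<t_-(c)$.

Suppose that $c$ has uncountable coinitiality. Call $x>c$ a \emph{right record} of $c$ if it has the least index in $(c,x]$. The right records form a reverse well-ordered coinitial set. Let $d>c$ be a cut at which they accumulate from the right, and let $t$ be the supremum of the indices of the records above $d$. Then $t_+(d)\le t$. Also $t_-(d)>t$, since $J_t$ has no point between $c$ and $d$. Such cuts $d$ form a club. Hence no cut reflects the $E$-gaps outside $\mathcal C$.

Now suppose that $c$ has uncountable cofinality. Define left records symmetrically, and let $K_c$ be the club of cuts $d<c$ at which they accumulate from the left. For $d\in K_c$, the ordinal $t_-(d)$ is the supremum of the indices of the records below $d$, and $J_{t_-(d)}$ has no point between $d$ and $c$. The function $t_-$ is strictly increasing and continuous on $K_c$, with supremum $t_-(c)$.

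For any cut $d$, let $\hat d$ be the greatest cut $e\ge d$ such that $J_{t_-(d)}$ has no point between $d$ and $e$, allowing $\hat d=+\infty$. For each $c\in\mathcal C$, choose a club $K'_c\subseteq K_c$ that contains no $E$-gap and on which $t_-(d)>t_+(c)$. Then $\hat d=c$ for all $d\in K'_c$. The sets
\[
F_c=\{x\in E:x^-\in K'_c\}
\]
are therefore pairwise disjoint, and $c$ is an $F_c$-gap.

We claim that, if $\mathcal A\subseteq\mathcal C$ and $X=\bigcup_{c\in\mathcal A}F_c$, then every $X$-gap $e$ belongs to $\mathcal A$. For $d\in K_e$, the cut $\hat d$ is the infimum of the points of $J_{t_-(d)}$ above $e$. So $d\mapsto\hat d$ is nonincreasing on $K_e$.

Suppose that it is not eventually constant. Then club many $d$ are limit points of $K_e$ such that $\hat d_0>\hat d$ for every earlier $d_0\in K_e$. Given such a $d$ and $t<t_-(d)$, choose an earlier $d_0$ with $t_-(d_0)>t$. Then $J_t$ has no point between $\hat d$ and $\hat d_0$. Thus $t_+(\hat d)\ge t_-(d)$, and $d$ belongs to no $K'_c$. This contradicts the assumption that $e$ is an $X$-gap.

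So $\hat d$ has an eventual value $c\ge e$. It follows that $c\in\mathcal A$ and that $K'_c$ is cofinal below $e$. If $e<c$, then $e\in K'_c$, which is impossible because $e$ is an $E$-gap. Hence $e=c$, proving the claim.

Put $D=\bigcup_{c\in\mathcal C}F_c$. Its gaps are exactly the members of $\mathcal C$, so it is large in $E$. The claim and the disjointness of the $F_c$ show that it is free.
\end{proof}

\section{Interpreting second-order logic in the ranks}\label{sec:interpretation}

In this section skeletons have predicates $D,S,W_0,W_1$, with $S\subseteq D$. The predicate variables $A,B,C,U,V,X,Y,Z$ range over subsets of $D$. We say that $X$ is \emph{dense} if every interval contains an $X$-gap, and that $X$ \emph{has rank $\xi$} if all $X$-gaps have rank $\xi$. We write $X\lhd Y$ when every $Y$-gap reflects the $X$-gaps. Density and $\lhd$ are expressible by Lemma~\ref{lem:readable}. The relation $\lhd$ passes to subskeletons, and density passes to intervals. If $X\lhd Y$ and $Y$ is dense, then $X$ is dense.

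Let $\Test_W(X_1,\dots,X_k)$ assert, under $\possible_P$, the following conditions:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ is nonempty;
\item for each $x\in P$ and each $i$, the set $P\cap X_i$ accumulates at $x^-$ from the left;
\item no cut at which $P$ accumulates from the left reflects the $W$-gaps.
\end{enumerate}
Define
\[
\Rel_W(\bar X):=\necessary_{\bar Y}\bigl(\text{each }Y_i\text{ is a dense subset of }X_i\ \to\ \Test_W(\bar Y)\bigr),
\]
and put $\Eq(X,Y):=\Rel_{W_0}(X,Y)$. These formulas are symmetric in their arguments, and they remain true in subskeletons and when their arguments are replaced by subsets. Nothing else about them is used in this section. In the orders of Section~\ref{sec:models}, $\Eq$ will express equality of rank.

Each of the following axioms is asserted in every subskeleton and for all values of its predicate variables. Each is thus a skeleton sentence.
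\begin{enumerate}[label=\textup{(A\arabic*)}]
\item Every limit cut of cofinality $\omega$ reflects the $S$-gaps.
\item $\Eq(S,S)$.
\item Suppose that $A$ and $B$ are dense, $A'\lhd A$, and either $B=S$ or $\Eq(A,B)$. Then in some subskeleton $B$ is still dense, and there are a dense $A''\subseteq A'$ and a set $B'\lhd B$ with $\Eq(A'',B')$.
\item Suppose that $A$ and $B$ are dense. Then in some subskeleton there are dense $A'\subseteq A$ and $B'\subseteq B$, and a set $C$, such that
\[
\Eq(A',B')\ \vee\ \bigl(C\lhd B'\wedge\Eq(A',C)\bigr)\ \vee\ \bigl(C\lhd A'\wedge\Eq(C,B')\bigr).
\]
\end{enumerate}
For the rest of the section, assume that $D$ is free and that (A1)--(A4) hold. These assumptions pass to subskeletons. Since every interval contains a cut of cofinality $\omega$, the set $S$ is dense in every subskeleton.

The next lemma is the central step. The language does not mention ranks, but the axioms force them to be constant on somewhere dense sets.

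\begin{lemma}\label{lem:constant}
If a set of $D$-gaps meets every interval, then for some $\xi$ its members of rank $\xi$ are dense in some interval.
\end{lemma}

\begin{proof}
Call a counterexample \emph{diffuse}. We first show how to descend from a diffuse set $\mathcal A$. Let $\mu$ be least such that the members of $\mathcal A$ of rank below $\mu$ are somewhere dense. Pass to an interval where they are dense, and discard the other members. For each $\zeta<\mu$, the members of rank at most $\zeta$ are then nowhere dense.

For $\zeta<\mu$, call two points $\zeta$-equivalent if no member of $\mathcal A$ of rank at most $\zeta$ separates them. In each $\zeta$-class with more than one point, choose a member $c$ of $\mathcal A$ lying between two points of the class. Its rank exceeds $\zeta$. Choose a reverse well-ordered club on the right of $c$, also lying between two points of the class, and select its $D$-gaps of rank $\zeta$. Let $\mathcal A^0$ consist of all the chosen gaps $c$, and let $\mathcal A'$ consist of all the selected gaps, as $\zeta$ and the class vary.

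By Lemma~\ref{lem:rank}, every member of $\mathcal A^0$ reflects $\mathcal A'$. The set $\mathcal A^0$ is dense. Indeed, given two members of $\mathcal A$, take $\zeta<\mu$ at least as large as both ranks; some nontrivial $\zeta$-class then lies between them. Finally, each member of $\mathcal A'$ of rank $\zeta$ has a neighbourhood in which the members of $\mathcal A'$ of rank $\zeta$ are reverse well-ordered. Those members are therefore nowhere dense in every subskeleton. Consequently, any subset of $\mathcal A'$ that is dense in a subskeleton is diffuse there.

Now suppose that there is a diffuse set in $J_0=J$. By freeness it is the set of $A_0$-gaps for some $A_0$. Put $B_0=S$. We construct decreasing subskeletons $J_n$, with dense predicates $A_n$ and $B_n$, such that the $A_n$-gaps are diffuse in $J_n$, and
\[
B_{n+1}\lhd B_n\quad\text{and}\quad\Eq(A_{n+1},B_{n+1})\quad\text{hold in }J_{n+1}.
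\]
Given stage $n$, apply the descent above to the $A_n$-gaps. In the resulting interval, restrict $A_n$ to $\mathcal A^0$ and $D$ to $\mathcal A'$, obtaining $A$ and $A'$. Axiom (A3), with $B=B_n$, gives a subskeleton and predicates $A_{n+1}\subseteq A'$ and $B_{n+1}$ as required. Choose points $x_n<y_n$ of this subskeleton, and let $J_{n+1}$ be its interval $(x_n,y_n)$.

The points $x_n$ increase to a cut $e$ of cofinality $\omega$. By Lemma~\ref{lem:cuts}, $e$ is a cut of every $J_n$. Call such cuts \emph{common}. If a common cut has uncountable coinitiality, then the common cuts contain a club on its right, since a countable intersection of clubs is club. By (A1), there is therefore a common $B_0$-gap $c_0$. Given a common $B_n$-gap $c_n$, it reflects the $B_{n+1}$-gaps. By Lemma~\ref{lem:rank}, there is a common $B_{n+1}$-gap $c_{n+1}$ of smaller rank. This gives an infinite decreasing sequence of ordinals.
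\end{proof}

\begin{lemma}\label{lem:eq}
Let $A$ and $B$ be dense, of ranks $\alpha$ and $\beta$.
\begin{enumerate}
\item If $\Eq(A,B)$, then $\alpha=\beta$.
\item If $B'\lhd B$ and $\Eq(A,B')$, then $\alpha<\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B'\lhd B$, then the $B'$-gaps of rank below $\beta$ are dense. By Lemma~\ref{lem:constant}, on some interval $B'$ has a dense restriction of some rank $\beta'<\beta$. So (2) follows from (1).

For (1), use symmetry to choose a counterexample with $\beta<\alpha$ and with $\beta$ least, among all subskeletons. Let $A'$ be a restriction of $D$ to the gaps of rank $\beta$. Then $A'\lhd A$. Axiom (A3) gives a subskeleton in which $B$ is dense, together with a dense $A''$ of rank $\beta$ and a set $B'\lhd B$ such that $\Eq(A'',B')$. Restricting $B'$ as in the first paragraph gives a counterexample with ranks $\beta$ and $\beta'<\beta$.
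\end{proof}

Say that the skeleton has \emph{height $\eta$} if $S$ has rank $\eta$ and every $D$-gap has rank at most $\eta$. In that case, by Lemma~\ref{lem:rank}, the $D$-gaps of each rank $\xi\le\eta$ are dense in every subskeleton.

\begin{lemma}\label{lem:height}
Some interval has a height.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constant}, pass to an interval in which the $S$-gaps of some rank $\eta$ are dense. The remaining $S$-gaps are nowhere dense, by (A2) and Lemmas~\ref{lem:constant} and~\ref{lem:eq}(1). Pass to an interval without them.

Suppose that the $D$-gaps of rank above $\eta$ are dense in this interval. Restrict $D$ to them to obtain $A$, and to the gaps of rank $\eta$ to obtain $A'$. Then (A3), with $B=S$, contradicts Lemma~\ref{lem:eq}(2). So some smaller interval contains no such gaps.
\end{proof}

Assume from now on that the skeleton has height $\eta$.

\begin{lemma}\label{lem:decide}
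For each $X$ there is an interval in which, for every $\xi\le\eta$, the $X$-gaps of rank $\xi$ are either dense or absent.
\end{lemma}

\begin{proof}
For each $\xi$, take a maximal family $\mathcal U_\xi$ of disjoint intervals in each of which the $X$-gaps of rank $\xi$ are dense or absent. Every interval meets a member of $\mathcal U_\xi$. In each member, choose a well-ordered cofinal set and a reverse well-ordered coinitial set of $D$-gaps of rank $\xi$. The chosen gaps of any one rank are nowhere dense. By Lemma~\ref{lem:constant}, some interval $I$ contains no chosen gap at all. For every $\xi$, the interval $I$ meets a member of $\mathcal U_\xi$ and contains no initial or final segment of it. So $I$ lies inside that member.
\end{proof}

Say that $V$ \emph{represents} $T\subseteq\eta+1$ if the $V$-gaps are exactly the $D$-gaps with rank in $T$, and the $(D\setminus V)$-gaps are exactly the others. Representation passes to subskeletons. By freeness, every $T$ is represented. Define
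\[
\Set(V):=\neg\possible_{A,B}\bigl(A\subseteq V\text{ and }B\subseteq D\setminus V\text{ are dense, and }\Eq(A,B)\bigr).
\]

\begin{lemma}\label{lem:set}
If $V$ represents a set, then $\Set(V)$ holds. If $\Set(V)$ holds, then $V$ represents a set on some interval.
\end{lemma}

\begin{proof}
Suppose that $V$ represents a set and that $A,B$ witness the failure of $\Set(V)$. Two applications of Lemma~\ref{lem:constant} give an interval and dense restrictions of $A$ and $B$, each of a single rank. These ranks differ, contrary to Lemma~\ref{lem:eq}(1).

Now assume $\Set(V)$. Apply Lemma~\ref{lem:decide} to $V$ and then to $D\setminus V$. Every $D$-gap is a $V$-gap or a $(D\setminus V)$-gap, so it suffices to show that no rank occurs for both in the resulting interval. If one did, restrict $V$ and $D\setminus V$ to that rank and apply (A4). Lemma~\ref{lem:eq}(2) excludes the last two alternatives, and the first contradicts $\Set(V)$.
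\end{proof}

Consider the language whose variables range over subsets of $\eta+1$. Its atomic formulas are $T\subseteq T'$ and $T\lhd T'$, where the latter means that each member of $T'$ exceeds some member of $T$. Singletons, their order, and the greatest element $\eta$ are definable in it. Translate it into skeleton formulas by
\begin{align*}
(V\subseteq V')^\circ&:=\text{no $V$-gap is a $(D\setminus V')$-gap},\\
(V\lhd V')^\circ&:=V\lhd V',\\
(\exists V\,\psi)^\circ&:=\possible_V\bigl(\Set(V)\wedge\necessary\psi^\circ\bigr),
\end{align*}
commuting with the Boolean connectives.

\begin{proposition}\label{prop:truth}
If $\bar V$ represents $\bar T$ in a subskeleton, then $\psi^\circ(\bar V)$ holds there if and only if $\psi(\bar T)$ is true.
\end{proposition}

\begin{proof}
We use induction on $\psi$, for all subskeletons at once. The atomic cases follow from Lemma~\ref{lem:rank}, since every rank occurs. If $\psi(\bar T,T)$ is true, choose $V$ representing $T$. Then $\Set(V)$ holds, and so does $\necessary\psi^\circ$ by induction. Conversely, suppose that $\Set(V)\wedge\necessary\psi^\circ$ holds in a subskeleton. On some interval $V$ represents a set $T$, and there the induction hypothesis gives $\psi(\bar T,T)$.
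\end{proof}

It remains to add a pairing function. For pairs of ordinals $\alpha<\beta$, put $(\alpha',\beta')\prec(\alpha,\beta)$ if $\beta'<\beta$, or if $\beta'=\beta$ and $\alpha'<\alpha$. Let $p(\alpha,\beta)$ be the least ordinal greater than $\beta$ and greater than all values of $p$ at earlier pairs. Then $p$ is injective. By induction, $p(\alpha,\beta)$ is finite when $\beta$ is finite and has cardinality $|\beta|$ otherwise. So every infinite cardinal is closed under $p$.

Write $[\psi]$ for the conjunction of $\necessary\psi^\circ$ and the formulas $\Set(V)$ for the free variables $V$ of $\psi$. This formula passes to subskeletons. If the variables represent sets, then $[\psi]$ holds exactly when those sets satisfy $\psi$. In general, $[\psi]$ implies that on some interval the variables represent sets satisfying $\psi$. In the brackets below, all variables are also asserted to be singletons, which we identify with their elements. Define
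\[
R(X,Y,Z):=[X<Y<Z<\eta]\wedge\Rel_{W_1}(X,Y,Z).
\]
Add the following axioms, again in all subskeletons and for all values of the variables.
\begin{enumerate}[label=\textup{(A\arabic*)},start=5]
\item $[\eta\ge2]$, and $[X<Y<\eta]\to\possible_ZR(X,Y,Z)$.
\item $R(X,Y,Z)\wedge R(X',Y',Z')\wedge[(X',Y')\prec(X,Y)]\to\possible[Z'<Z]$.
\item $R(X,Y,Z)\wedge[Y<U<Z]$ implies
\[
\possible_{X',Y',Z'}\bigl(R(X',Y',Z')\wedge[(X',Y')\prec(X,Y)\wedge U\le Z']\bigr).
\]
\end{enumerate}

\begin{theorem}\label{thm:interpretation}
From each second-order sentence $\sigma$ in the empty vocabulary one can compute a skeleton sentence $\sigma^\circ$ with the following property. If a skeleton has $D$ free, satisfies \textup{(A1)--(A7)} and has height $\eta$, then $\eta$ is infinite, and $\sigma^\circ$ holds if and only if $\sigma$ is true in the set $\eta$.
\end{theorem}

\begin{proof}
We claim that, if $X,Y,Z$ represent $\alpha,\beta,\gamma$ in a subskeleton and $R(X,Y,Z)$ holds there, then $\gamma=p(\alpha,\beta)$. We argue by induction along $\prec$. Let $X',Y'$ represent an earlier pair $(\alpha',\beta')$. Axiom (A5) gives a further subskeleton and $Z'$ with $R(X',Y',Z')$. On some interval $Z'$ represents an ordinal, which is $p(\alpha',\beta')$ by induction. Axiom (A6) then gives $p(\alpha',\beta')<\gamma$. Since also $\beta<\gamma$, we obtain $p(\alpha,\beta)\le\gamma$. If the inequality were strict, we could apply (A7) with $U$ representing $p(\alpha,\beta)$. By induction, this would give an earlier pair whose value is at least $p(\alpha,\beta)$, which is impossible.

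By the claim and (A5), $\eta$ is at least $2$ and closed under $p$, so it is infinite. Add an atomic formula saying that $X,Y,Z$ are singletons with $X<Y<\eta$ and $Z=p(X,Y)$. Translate it as
\[
\possible_{Z'}\bigl(R(X,Y,Z')\wedge[Z'=Z]\bigr).
\]
The claim and (A5) show that Proposition~\ref{prop:truth} extends to this language.

A binary relation $Q$ on $\eta$ is coded by the three sets
\begin{gather*}
\{p(\alpha,\beta):\alpha<\beta,\ Q(\alpha,\beta)\},\qquad
\{p(\alpha,\beta):\alpha<\beta,\ Q(\beta,\alpha)\},\\
\{\alpha:Q(\alpha,\alpha)\}.
\end{gather*}
On an infinite set, quantification over binary relations suffices for all of second-order logic, since one can quantify over the two projections of a pairing. Thus $\sigma$ translates effectively into our language of subsets of $\eta+1$, and Proposition~\ref{prop:truth} gives $\sigma^\circ$.
\end{proof}

\section{Skeletons of every infinite cardinal height}\label{sec:models}

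Let us now construct models of the axioms. Fix an infinite cardinal $\eta$. Let $\langle\nu_\xi:\xi\le\eta\rangle$ list the first $\eta+1$ uncountable regular cardinals. Put $\theta=\eta^+$, and choose a regular $\lambda$ greater than both $\nu_\eta$ and $2^{2^\theta}$.

The set of \emph{digits} is the order $\lambda^*+\omega_2$. Thus the \emph{left digits} are the ordinals below $\lambda$ in reverse order, and they are followed by the \emph{right digits}, the ordinals below $\omega_2$ in their usual order. Cofinalities, sizes and suprema of digits refer to these ordinals. A \emph{node} is a sequence of digits of length less than $\theta$.

Attach to each node $s$ two formal points $\ell_s$ and $r_s$. Order them lexicographically, with the points attached to proper extensions of $s$ lying between $\ell_s$ and $r_s$. Let $J$ consist of:
\begin{enumerate}
\item the points $\ell_s$ for which $s$ ends in a right digit of cofinality $\omega_1$;
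\item the points $r_s$ for which $s$ ends in a left digit of cofinality $\omega$, or has length of cofinality $\omega$.
\end{enumerate}
The \emph{cone} $C(s)$ is the set of points of $J$ attached to proper extensions of $s$. It is convex, with coinitiality $\lambda$ and cofinality $\omega_2$. For nonempty $s$, let $a_s$ and $c_s$ be the cuts at its left and right ends.

Every cut in the order of digits has a last digit on its left or a first digit on its right. By following the cones that a cut of $J$ splits, we see that the cut is some $a_s$ or $c_s$, or lies immediately below some $\ell_s$ or immediately above some $r_s$, or is determined by a sequence of digits of length $\theta$. In the last case its cofinality and coinitiality are $\theta$. From this list we read off two facts.
\begin{itemize}[leftmargin=*]
\item The cuts of coinitiality $\omega$ are exactly those immediately above the points $r_s\in J$. Since $J$ is dense without endpoints, it is a skeleton.
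\item The cuts of cofinality $\omega$ are the $a_s$ for which $s$ has length of cofinality $\omega$ or ends in a right digit of cofinality $\omega$.
\end{itemize}

For $\xi\le\eta$, a \emph{$\xi$-node} is a node ending in a left digit of cofinality $\nu_\xi$. We say that $s$ \emph{carries} the points $\ell_{s\cat\beta}$ of $J$. Let $E$ be the set of points carried by $\xi$-nodes for $\xi\le\eta$, and let $S_0$ be the set of points carried by $\eta$-nodes.

The $E$-gaps are exactly the cuts $c_s$ for these nodes $s$. Indeed, any other gap of uncountable cofinality either is $c_s$ for a node carrying no point of $E$, or has a club of gaps $a_u$ on its left. On the left of an $E$-gap, club many cuts have cofinality $\omega$ or the form $x^-$. So $E$ satisfies the hypothesis of Lemma~\ref{lem:free}. By induction on $\xi$, the gap $c_s$ of a $\xi$-node has rank $\xi$ with respect to $E$. Every cut $a_s$ reflects the $E$-gaps of each rank $\xi\le\eta$.

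We next define the predicates $W_0$ and $W_1$. The \emph{shape} $\pi(s)$ of a node is obtained by replacing each left digit of cofinality $\nu_\xi$, for $\xi\le\eta$, by a tag $\xi$, and each other left digit by a symbol $*$. Right digits are kept. There are at most $2^\theta$ shapes. A \emph{pattern} is a set of shapes. The \emph{support} of a pattern is the set of $\xi$ such that two of its members first differ immediately after a tag $\xi$, and have right digits at that place.

There are fewer than $\lambda$ patterns. Solovay's theorem says that every stationary subset of $\lambda$ splits into $\lambda$ stationary sets. So there is a map $h$ from $\{\delta<\lambda:\operatorname{cf}\delta=\omega\}$ onto the patterns whose fibres are all stationary. Let $\delta(s)<\lambda$ be the supremum of the left digits in $s$.

Let $\mathcal K$ be a family of finite subsets of $\eta+1$ that is closed under subsets. A node $z$ whose length has cofinality $\omega$ is \emph{good} for $\mathcal K$ if $\delta(z)$ has cofinality $\omega$, the shape $\pi(z)$ belongs to $h(\delta(z))$, and the support of $h(\delta(z))$ belongs to $\mathcal K$. Otherwise such a node is \emph{bad}. Let $W_{\mathcal K}$ consist of the points of $E$ carried by children of bad nodes. Then $a_s$ reflects the $W_{\mathcal K}$-gaps exactly when $s$ is bad.

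Let $W_0=W_{\mathcal K}$ for the family $\mathcal K$ of sets with at most one element. Let $W_1=W_{\mathcal K}$ for the family $\mathcal K$ of subsets of the triples $\{\alpha,\beta,p(\alpha,\beta)\}$ with $\alpha<\beta<\eta$.

We must verify the axioms in an arbitrary subskeleton $J'$ of $J$. Call a node \emph{alive} if its cone contains two points of $J'$, and hence an interval of $J'$.

\begin{lemma}\label{lem:alive}
\leavevmode
\begin{enumerate}
\item Between any two points of $J'$ lies the cone of an alive node.
\item Every alive node has alive extensions containing arbitrarily large left digits.
\item Given fewer than $\theta$ dense open subsets of $J'$, every interval of $J'$ has a subinterval contained in all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
An interval of $J$ is a union of single points attached to the paths leading to its endpoints, and of cones branching off those paths. These pieces are arranged in a scattered order, namely a reverse well-ordered sum of scattered orders followed by a well-ordered sum of scattered orders. If each cone contained at most one point of $J'$, then $J'$ would be scattered in that interval. This proves (1).

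Consider an increasing sequence $\langle s_i:i<\rho\rangle$ of alive nodes, where $\rho<\theta$ is a limit ordinal. Suppose that $C(s_i)$ always contains points of $J'$ on both sides of $C(s_{i+1})$. The union $s$ is a node, and $J'$ accumulates at the gap $a_s$ from the left and has points above it. By Lemma~\ref{lem:cuts}, $J'$ also accumulates at $a_s$ from the right. So $s$ is alive. Moreover, it has alive children with arbitrarily large left digits, since otherwise $J'$ would be scattered just above $a_s$.

By (1), we can build such a sequence of length $\omega$ above any alive node, which proves (2). For (3), build one by transfinite recursion, taking unions at limits and entering the next dense open set at each successor step.
\end{proof}

\begin{lemma}\label{lem:test}
Let $X_1,\dots,X_k\subseteq E\cap J'$, let $\xi_1,\dots,\xi_k\le\eta$, and let $W=W_{\mathcal K}$ be a predicate of $J$.
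\begin{enumerate}
\item Suppose that, for each $i$, every point of $X_i$ is carried by a $\xi_i$-node. If $J'\models\Test_W(\bar X)$, then $\{\xi_1,\dots,\xi_k\}\in\mathcal K$.
\item Suppose that, for each $i$, the $X_i$-gaps of rank $\xi_i$ are dense in $J'$. If $\{\xi_1,\dots,\xi_k\}\in\mathcal K$, then $J'\models\Test_W(\bar X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n<\omega$, let $i(n)\in\{1,\dots,k\}$ be congruent to $n$ modulo $k$.

For (1), let $P$ witness the test, in some subskeleton. Call a node \emph{rich} if its cone meets $P$. Let $u$ be rich, and fix $i$. By condition (ii), $C(u)$ contains a point $x\in P\cap X_i$. This point is carried by a $\xi_i$-node $s$ extending or equal to $u$. Again by (ii), $P$ is not well-ordered in any left neighbourhood of $x$. So $s$ has infinitely many rich children with right digits.

We can therefore choose nodes $s_w$, for $w\in2^{<\omega}$, such that $s_w$ is a $\xi_{i(|w|)}$-node and $s_{w\cat0},s_{w\cat1}$ extend distinct rich children of $s_w$ with right digits. We also arrange that a third rich child lies to the left of both. For $f\in2^\omega$, put $z_f=\bigcup_ns_{f\restriction n}$. Then $P$ accumulates at $a_{z_f}$ from the left and has a point above it. By condition (iii) and Lemmas~\ref{lem:cuts} and~\ref{lem:readable}, $z_f$ is good.

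All the ordinals $\delta(z_f)$ lie in the closure of the countable set $\{\delta(s_w):w\in2^{<\omega}\}$, and this closure is countable. By the Baire category theorem, there are $\delta$ and $w_0$ such that $\{f:\delta(z_f)=\delta\}$ is dense among the extensions of $w_0$. For each $w$ extending $w_0$, choose members $f\supseteq w\cat0$ and $g\supseteq w\cat1$ of this set. The shapes $\pi(z_f)$ and $\pi(z_g)$ show that $\xi_{i(|w|)}$ is in the support of $h(\delta)$. That support belongs to $\mathcal K$ and contains every $\xi_i$.

For (2), we describe a construction depending on a sequence $\langle\rho_n:n<\omega\rangle$ of ordinals below $\lambda$. It produces alive nodes $u_w$ for $w\in\omega_1^{<\omega}$, starting from any alive node $u_\varnothing$. At stage $n$, do the following for each $w$ of length $n$. Extend $u_w$ to an alive node containing a left digit at least $\rho_n$. Inside its cone, find an $X_{i(n)}$-gap of rank $\xi_{i(n)}$, say $c_{s_w}$. Choose a point $x_w=\ell_{s_w\cat\beta}\in X_{i(n)}$. Since $J'$ is dense and accumulates at $x_w^-$ from the left, the right digits of alive children of $s_w$ are cofinal below $\beta$. Let $\langle u_{w\cat\gamma}:\gamma<\omega_1\rangle$ be an increasing cofinal sequence of these children. Make all choices using a fixed well-ordering, so that stage $n$ depends only on $\rho_0,\dots,\rho_n$.

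The set $P$ of all the points $x_w$ satisfies (i) and (ii). For $f\in\omega_1^\omega$, put $z_f=\bigcup_nu_{f\restriction n}$. A cut at which $P$ accumulates from the left is some $x_w^-$, or is $a_s$ for a child $s$ of some $s_w$, or is some $a_{z_f}$. Cuts of the first two kinds do not reflect the $W$-gaps. It therefore suffices to choose the $\rho_n$ so that every $z_f$ is good.

Call the function $w\mapsto\pi(u_w)$ the \emph{trace} of the construction. There are at most $2^\theta<\lambda$ possible traces. A trace determines the pattern $H=\{\pi(z_f):f\in\omega_1^\omega\}$. The support of $H$ is contained in $\{\xi_1,\dots,\xi_k\}$, so it belongs to $\mathcal K$.

For each trace $\tau$, consider the game in which, at round $n$, the first player plays $\alpha_n<\lambda$ and the second answers with $\rho_n$, where $\alpha_n\le\rho_n<\lambda$. The second player wins if the resulting trace is $\tau$. This game is closed for the second player, so it is determined by the Gale--Stewart theorem. Suppose that the first player had a winning strategy for every $\tau$. Since $\lambda$ is regular, we could choose each $\rho_n$ above the moves of all these strategies. The resulting construction would have no trace, which is absurd.

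So fix a trace for which the second player has a winning strategy, and let $H$ be its pattern. Club many $\delta<\lambda$ have the following closure property: whenever $\alpha_0,\dots,\alpha_n<\delta$, the answers of the strategy and all left digits used through stage $n$ are below $\delta$. Choose such a $\delta$ with $h(\delta)=H$, and let the first player play a sequence cofinal in $\delta$. Then $\delta(z_f)=\delta$ and $\pi(z_f)\in H$ for every $f$. Hence every $z_f$ is good.
\end{proof}

\begin{theorem}\label{thm:models}
Let $J'$ be any subskeleton of $J$, let $D$ be large in $E$ in $J'$, and put $S=S_0\cap D$. Then $D$ is free, \textup{(A1)--(A7)} hold in $J'$, and $J'$ has height $\eta$.
\end{theorem}

\begin{proof}
The hypotheses pass to subskeletons, so it suffices to check each axiom in $J'$ itself. By largeness and induction, each $D$-gap has the same rank with respect to $D$ as with respect to $E$. The $S$-gaps are the $D$-gaps of rank $\eta$. Axiom (A1) holds because every cut of cofinality $\omega$ is some $a_s$. Given a set $\mathcal A$ of $D$-gaps, the points of $D$ carried by the nodes $s$ with $c_s\in\mathcal A$ witness freeness.

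Let $W=W_{\mathcal K}$ be $W_0$ or $W_1$. Lemma~\ref{lem:test} has two consequences.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If each $X_i$ has rank $\xi_i$ and $\{\xi_1,\dots,\xi_k\}\in\mathcal K$, then $\Rel_W(\bar X)$ holds.
\item If the $X_i$-gaps of rank $\xi_i$ are dense for each $i$ and $\Rel_W(\bar X)$ holds, then $\{\xi_1,\dots,\xi_k\}\in\mathcal K$.
\end{enumerate}
For (a), apply clause (2) of the lemma in each subskeleton. For (b), apply clause (1) to the subsets of the $X_i$ carried by $\xi_i$-nodes. In particular, (a) gives (A2).

There are fewer than $\theta$ ranks. So, given finitely many predicates, Lemma~\ref{lem:alive}(3) provides an interval in which the gaps of each predicate and each rank are dense or absent.

For (A3), pass to such an interval for $A$, $A'$ and $B$. Let $\alpha$ be the rank of some $A$-gap there. If $B=S$, then $B$ has rank $\eta\ge\alpha$. If $\Eq(A,B)$, then $B$ has rank $\alpha$ by (b). Since $A'\lhd A$, the $A'$-gaps of some rank $\xi<\alpha$ are dense in the interval. Let $A''$ and $B'$ be restrictions of $A'$ and $D$ to the gaps of rank $\xi$. Then $B'\lhd B$ by Lemma~\ref{lem:rank}, and $\Eq(A'',B')$ by (a).

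For (A4), pass to an interval on which $A$ and $B$ have dense restrictions $A'$ and $B'$ of ranks $\alpha$ and $\beta$. Let $C$ be a restriction of $D$ to the gaps of rank $\min(\alpha,\beta)$. By (a), one of the three alternatives holds.

Thus (A1)--(A4) hold, the height is $\eta$, and the bracket formulas have the meaning established in Section~\ref{sec:interpretation}. By (a) and (b), if $X,Y,Z$ represent $\alpha<\beta<\gamma<\eta$, then $R(X,Y,Z)$ holds exactly when $\gamma=p(\alpha,\beta)$. To check an instance of (A5), (A6) or (A7), pass to an interval on which its variables represent ordinals. The three axioms then follow, respectively, from the closure of $\eta$ under $p$, the monotonicity of $p$, and the minimality in its definition.
\end{proof}

\section{The complexity of the modal theory}

We can now assemble the translation.

\begin{theorem}\label{thm:translation}
From each second-order sentence $\sigma$ in the empty vocabulary one can compute a modal sentence $\sigma^\sharp$ with the following properties.
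\begin{enumerate}
\item If $\sigma$ has an infinite model, then $\sigma^\sharp$ holds in some linear order with endpoints.
\item If $L\models\sigma^\sharp$, then $\sigma$ has an infinite model of size at most $|L|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the skeleton sentence $\varphi$, with predicates $E,S_0,W_0,W_1$, which asserts that no $E$-gap has stationarily many $E$-gaps on its left, and that
\[
\necessary_D\bigl(D\text{ is large in }E\ \to\ \text{(A1)}\wedge\dots\wedge\text{(A7)}\wedge\necessary\sigma^\circ\bigr),
\]
where $S$ abbreviates $S_0\cap D$. Let $\sigma^\sharp=\varphi^\flat$, as in Theorem~\ref{thm:coding}.

Suppose that $\sigma$ is true in an infinite cardinal $\eta$. By Theorems~\ref{thm:models} and~\ref{thm:interpretation}, the skeleton of Section~\ref{sec:models} satisfies $\varphi$. Theorem~\ref{thm:coding} gives (1).

Conversely, suppose that $L\models\sigma^\sharp$. Then $\varphi$ holds in a skeleton of size at most $|L|$. By Lemma~\ref{lem:free}, choose a free $D$ that is large in $E$. The axioms and $\necessary\sigma^\circ$ hold for this $D$. By Lemma~\ref{lem:height}, some interval has a height $\eta$, and $\eta\le|L|$ by Lemma~\ref{lem:rank}. Theorem~\ref{thm:interpretation} shows that $\eta$ is infinite and satisfies $\sigma$.
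\end{proof}

\begin{theorem}\label{thm:complexity}
The set of modal sentences true in all nonempty linear orders is computably isomorphic to the set of second-order validities. The modal language and second-order logic have the same L\"owenheim number.
\end{theorem}

\begin{proof}
Given any second-order sentence $\tau$, let $\sigma$ say that some nonempty subset of the domain carries a structure satisfying $\tau$. Then $\tau$ is satisfiable exactly when $\sigma$ has an infinite model, and hence exactly when $\sigma^\sharp$ is satisfiable. Moreover, every model of $\sigma^\sharp$ is at least as large as some model of $\tau$. In the other direction, Proposition~\ref{prop:monadic} turns each modal sentence into a second-order sentence with the same models. So the L\"owenheim numbers agree, and the two sets of validities are many-one equivalent.

Padding with tautologies makes both reductions injective. By Myhill's theorem \cite{Myhill}, two sets of natural numbers that are one-one reducible to each other are computably isomorphic.
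\end{proof}

The set of second-order validities is complete among the sets of natural numbers that are $\Pi_2$-definable in the L\'evy hierarchy \cite{Vaa}. The same is therefore true of the modal theory of condensations. We also obtain the following consequences.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item For every $\Sigma_2$ sentence of set theory there is a modal sentence of order whose satisfiability is equivalent to it, provably in ZFC.
\item There is a single linear order whose modal theory computes the set of second-order validities.
\end{enumerate}
\end{corollary}

\begin{proof}
A $\Sigma_2$ sentence is provably equivalent to the assertion that some infinite $V_\alpha$ satisfies a certain first-order sentence. The structures $(V_\alpha,\in)$ are characterized up to isomorphism by a second-order sentence. So (1) follows from Theorem~\ref{thm:translation}.

For (2), choose a model with endpoints for each satisfiable sentence $\sigma^\sharp$, and let $L$ be the ordered sum of these countably many models. Then $L$ condenses onto each summand. Hence $L\models\possible\sigma^\sharp$ if and only if $\sigma$ has an infinite model.
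\end{proof}

\end{document}
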